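\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\artanh}{artanh}

\title{Information--Theoretic Black Hole Entropy from a\\ Well-Posed Theory of Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kehagias has proposed a black hole entropy of Kullback--Leibler form that obeys
the Nernst law, and has matched it to an inverse-curvature action at linear order
in the couplings. We show that this entropy arises exactly, for every allowed mass
and every non-extremal charge, in a single scalar--Gauss--Bonnet theory coupled to
a Maxwell field. The Wald entropy, the Hawking temperature and the electric
potential of its static black holes are the proposed functions of the ADM mass and
the charge. The field equations are of second order on all backgrounds, the kinetic
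terms are positive, and all the black holes approach the same regular Minkowski
vacuum. Although the entropy differs from the Bekenstein--Hawking value by an
amount of order one, the Gauss--Bonnet terms in the principal symbol can be made
arbitrarily small. As a result, the initial value problem is locally well posed
near each black hole, without any symmetry assumption. The proof applies to a large
class of entropy functions. Rotation and linear stability are not addressed.
\end{abstract}

\section{Introduction}

The entropy of a black hole is a property of the theory that governs it. In General
Relativity it is a quarter of the horizon area \cite{Bek,Haw}, and in any other
covariant theory it is the Noether charge of Wald \cite{Wald}. A proposal to change
the entropy is therefore also a claim that a suitable action exists. If that action
is to describe evolving systems, it must in addition have a sensible initial value
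problem.

In \cite{KI}, Kehagias derived from the third law an entropy that reaches a finite
value at a maximal mass $M_0$, where the temperature vanishes. In \cite{KII} he
reproduced its first corrections, for neutral holes and to linear order in the
couplings, with a cosmological constant and an inverse-curvature operator. He also
proposed a charged and rotating version, for which no action was given.

Several exact reconstruction methods are available. Entropy--area relations can be
converted into $f(R)$ Lagrangians along a chosen branch of de Sitter or
Schwarzschild--de Sitter horizons \cite{Anand}, but this does not fix the entropy as
a function of the ADM mass. Closest to our aim are the non-polynomial
quasi-topological theories \cite{BCHM,BC,Bor1}. Borissova showed that any static
family with $g_{tt}g_{rr}=-1$ and invertible dependence on the mass solves such a
theory, and that its Wald entropy obeys the first law \cite{Bor1,Bor2}. That method
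can accommodate a prescribed entropy for neutral holes. However, its equations are
of second order only on symmetric backgrounds, and we know of no well-posedness
result away from them. In scalar--Gauss--Bonnet gravity the equations are always of
second order, and couplings can be reconstructed from one given metric
\cite{NN,EI}. The couplings then depend on the mass of that metric, and the scalar
may be a ghost. Two questions remain.

\medskip
\noindent\textbf{Question 1.} Is there one action, with second-order equations and
positive kinetic terms, whose black holes have exactly the entropy of \cite{KI,KII}
for all masses and charges?

\medskip
\noindent\textbf{Question 2.} Can its initial value problem be well posed near these
black holes?

\medskip
We answer both in the affirmative for non-rotating holes. We borrow the quadrature
for the metric from the inverse method for scalar hair \cite{BS}, the hedgehog
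ansatz from multi-scalar Gauss--Bonnet gravity \cite{DSYZ}, and the hyperbolicity
theorem for one scalar from Kov\'acs and Reall \cite{KR}. Two ideas are new here.
First, the Gauss--Bonnet coupling is kept constant near the hole and is switched off
far away, so that it changes the entropy by a finite amount while remaining weak.
Second, the whole family of solutions is fitted into one field space by a kinetic
mixing, which is regular at the horizon precisely because of the first law.

Section~\ref{sec:sum} recalls the entropy. Section~\ref{sec:theory} states the
result and builds the geometries, and Section~\ref{sec:one} assembles them into one
action. Section~\ref{sec:ivp} treats the initial value problem and
Section~\ref{sec:conc} concludes. We set $G_N=\hbar=1$.

\section{Summary of the entropy proposal}\label{sec:sum}

\subsection{Entropy, temperature and potential}

We label the mass and the charge by $r_+>0$ and $|q|<1$,
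\begin{equation}
M=\tfrac12 r_+(1+q^2),\qquad Q=q\,r_+ ,\label{MQ}
\end{equation}
so that the irreducible mass is $r_+/2$. Here $r_+$ is only a label and need not be
the horizon radius. If the entropy is a function $\mathcal S(r_+)$, the first law
$dM=T\,dS+\Phi\,dQ$ gives
\begin{equation}
S=\mathcal S(r_+),\qquad T=\frac{1-q^2}{2\,\mathcal S'(r_+)},\qquad \Phi=q .
\label{thermo}
\end{equation}
The proposal of \cite{KI,KII} at zero angular momentum is
\begin{equation}
\mathcal S=4\pi M_0^2\big[(1-x)\ln(1-x)+(1+x)\ln(1+x)\big],\qquad
x=\frac{r_+}{2M_0}\in(0,1).\label{KL}
\end{equation}
As $x\to1$ we have $T\to0$ and $S\to8\pi M_0^2\ln2$ for every $q$. We shall use only
two properties of this function,
\begin{equation}
\mathcal S'\ge2\pi r_+,\qquad |\mathcal S|\le C_0\,r_+^2 .\label{hyp}
\end{equation}
They hold with $C_0=2\pi\ln 2$, because $\mathcal S'=2\pi r_+\artanh(x)/x$ and
\begin{equation}
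\frac{\mathcal S}{\pi r_+^2}=\sum_{k\ge1}\frac{x^{2k-2}}{k(2k-1)}
=1+\frac{x^2}{6}+\frac{x^4}{15}+\cdots .\label{series}
\end{equation}

\subsection{The limits of the simplest realizations}\label{sec:limits}

The action of \cite{KII} contains $\Lambda=1/(16M_0^2)$. This term alone gives the
Schwarzschild--de Sitter entropy $4\pi M^2(1+x^2/6+7x^4/144+\cdots)$. The $x^4$ term
is quadratic in $\Lambda$ and is dropped in a linear calculation, although it is
comparable to the $x^4$ term of \eqref{series}. As an expansion in $M/M_0$, the
matching of \cite{KII} is thus complete only through the first correction.

Ordinary matter cannot supply an exact realization in asymptotically flat space. A
static, spherically symmetric, asymptotically flat black hole that obeys the null
energy condition has horizon radius $r_h\le2M$ \cite{YLC}. If its entropy is
$\pi r_h^2$ plus a constant, matching \eqref{KL} at $Q=0$ and $M\to0$ forces the
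constant to vanish. Then $S\le4\pi M^2$, which contradicts \eqref{series}. Einstein
gravity with minimally coupled scalars and gauge fields of positive kinetic energy
is therefore excluded, whatever the potential, and we need a coupling to curvature.

\section{A gravity theory for the exact entropy}\label{sec:theory}

\subsection{The action and the main result}

We consider
\begin{equation}
I=\frac1{16\pi}\int d^4x\sqrt{-g}\,\Big[R-2G_{IJ}(\phi)\,\partial\phi^I\!\cdot\partial\phi^J
-4V(\phi)-\mu(\phi)F_{ab}F^{ab}+\alpha(\phi)\,\mathcal G\Big],\label{action}
\end{equation}
where $\mathcal G$ is the Gauss--Bonnet invariant. The field equations are of second
order. A spherical horizon of radius $r_h$, on which $\alpha=\alpha_h$, has Wald
entropy \cite{Wald}
\begin{equation}
S=\pi r_h^2+4\pi\alpha_h .\label{wald}
\end{equation}
The Gauss--Bonnet term enters the principal symbol only through the dimensionless
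tensors
\begin{equation}
\Sigma_{ab}=\nabla_a\nabla_b\alpha,\qquad W_{abcd}=|d\alpha|_G\,R_{abcd},\label{weak}
\end{equation}
where $|d\alpha|_G^2=G^{IJ}\partial_I\alpha\,\partial_J\alpha$.

\medskip
\noindent\textbf{Theorem.} \emph{Let $\mathcal S$ be smooth on an open interval of
$r_+$ and satisfy \eqref{hyp}, as \eqref{KL} does on $(0,2M_0)$. Let
$0<\epsilon\le1/20$ and $w>0$. There are an open set $\mathcal N\subset\mathbb R^9$
containing $0$, a smooth positive definite metric $G$ on $\mathcal N$, and smooth
functions $\mu>0$, $V$ and $\alpha$ on $\mathcal N$, with the following properties.}
\begin{enumerate}
\item[(i)] \emph{Near $\phi=0$ one has $G_{IJ}=\delta_{IJ}$, $\mu=1$ and $V=\alpha=0$.}
\item[(ii)] \emph{For every $r_+$ in the interval and every $|q|<1$, the theory
\eqref{action} has a static, spherically symmetric, asymptotically flat black hole
solution. It is smooth on and outside a non-degenerate horizon of radius
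$(1-\epsilon)r_+$, and $\phi\to0$ at infinity. Its ADM mass and charge are
\eqref{MQ}. Its Wald entropy, Hawking temperature and potential are exactly
\eqref{thermo}.}
\item[(iii)] \emph{On and outside each horizon, all components of $\Sigma$ and $W$ in
the static orthonormal frame are smaller than $w$.}
\item[(iv)] \emph{If $w$ is below a universal constant, the initial value problem is
locally well posed for all data near those of any of these black holes.}
\end{enumerate}
The proof occupies the rest of this section and the next two.

\subsection{The static field equations}

We regard $\phi$ as a $3\times3$ matrix and take all couplings invariant under left
multiplication by $SO(3)$. The static ansatz invariant under simultaneous rotations
of space and of $\phi$ is
\begin{equation}
ds^2=-f\,dt^2+\frac{\sigma^2du^2}{f}+r^2d\Omega^2,\qquad \phi=n\otimes X(u),
\label{ansatz}
\end{equation}
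with a radial electric field. Here $n$ is the unit radial vector, $X\in\mathbb R^3$,
and $f,\sigma,r$ depend on $u$. On matrices $n\otimes X$, invariance splits $G$ into
a metric on the space of $X$ and a term $H(X)\,dn\cdot dn$. We write $K=G(X',X')$.

By symmetric criticality \cite{Palais}, the full field equations are equivalent to
those of the reduced action. We use
$\sigma r^2\mathcal G=4[(f'/\sigma)(fr'^2/\sigma^2-1)]'$ and eliminate the electric
field in favour of $Q$. Up to a total derivative, the reduced Lagrangian is
\begin{equation}
\begin{aligned}
\ell&=\frac\sigma2+\frac{fr'^2+f'rr'}{2\sigma}
+\frac{\alpha'f'}{\sigma}\Big(1-\frac{fr'^2}{\sigma^2}\Big)
-\frac{fr^2K}{2\sigma}-\sigma\,\mathcal U,\\
\mathcal U&=H+r^2V+\frac{Q^2}{2\mu r^2}.
\end{aligned}\label{ell}
\end{equation}
Let $E_f,E_r,E_\sigma,E_X$ be its Euler--Lagrange expressions. Invariance under
reparametrizations of $u$ gives the identity
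\begin{equation}
f'E_f+r'E_r+X'\cdot E_X=\sigma E_\sigma' .\label{bianchi}
\end{equation}
We set $\sigma=1$ after varying and define $P=-r^4(f/r^2)'$, so that
\begin{equation}
P=2frr'-f'r^2,\qquad P'=2fr'^2+2frr''-f''r^2 .\label{P}
\end{equation}
The equations $E_f=0$, $E_\sigma-\frac r2E_r=0$ and $E_\sigma=0$ become
\begin{align}
r^2K&=-rr''+Y,\label{eqK}\\
H&=\tfrac14(2-P')-\frac{Q^2}{\mu r^2}+Z,\label{eqH}\\
\mathcal U&=\tfrac12(1-fr'^2-f'rr'+fr^2K)-\alpha'f'(1-3fr'^2),\label{eqV}
\end{align}
where the Gauss--Bonnet terms are
\begin{equation}
\begin{aligned}
Y&=-2\alpha''(1-fr'^2)+4\alpha'fr'r'',\\
Z&=fY-\alpha'f'(1-3fr'^2)-r(\alpha'ff'r')'.
\end{aligned}\label{YZ}
\end{equation}
Given $f,r,\mu,\alpha$ as functions of $u$, these equations determine $K$, $H$ and
$V$. We must choose the former so that $K$ and $H$ are positive. At a horizon
$u=u_h$, and for $f\to1$ at infinity,
\begin{equation}
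T=\frac{f'(u_h)}{4\pi},\qquad \Phi=Q\int_{u_h}^\infty\frac{du}{\mu r^2}.\label{TPhi}
\end{equation}

\subsection{The far region}

Until the end of this section we use units with $r_+=1$. Then $Q=q$,
$\frac12\le M<1$, and \eqref{hyp} gives
\begin{equation}
0<\tau\equiv4\pi T\le1-q^2,\qquad |S|\le C_0 .
\end{equation}
We introduce a small number $\delta$ and put $z=\delta u$. All $O(\cdot)$ estimates
are uniform over the family, so $\delta$ can be fixed once, in terms of $\epsilon$,
$w$ and $C_0$ alone.

Far from the hole the fields must solve the free theory in (i). For $X=h(u)\,e$, with
$e$ a constant unit vector, that theory has $K=h'^2$ and $H=h^2$, and
$E_f=E_r=E_X=0$ read
\begin{equation}
r''=-rh'^2,\qquad (f'r^2)'=\frac{2Q^2}{r^2},\qquad (fr^2h')'=2h .\label{free}
\end{equation}
Appendix~\ref{app} gives a solution $(f_e,r_e,h_e)$ on $z\ge\frac12$, smooth in
$(M,Q)$, with $f_e=1-2M/u+O(u^{-2})$ at infinity and
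\begin{equation}
r_e=u+O(\delta z^{-3}),\qquad h_e=\frac{\delta}{z^2}\big(1+O(\delta)\big),\qquad
h_e'=-\frac{2\delta^2}{z^3}\big(1+O(\delta)\big).\label{ext}
\end{equation}
By \eqref{bianchi}, $E_\sigma$ is constant on this solution. It tends to zero at
infinity, so it vanishes. Equations \eqref{P} and \eqref{eqH} then give
\begin{equation}
P_e=2(u-3M)+4\int_u^\infty\Big(h_e^2+\frac{Q^2}{r_e^2}\Big)du .\label{Pe}
\end{equation}

\subsection{A horizon with the required temperature and potential}

We fix two smooth functions of $z$. The first, $b$, is non-increasing, with $b=1$ for
$z\le1$ and $b=0$ for $z\ge2$. The second, $\zeta$, is non-decreasing, with
$\zeta=\frac34$ for $z\le\frac12$ and $\zeta=z$ for $z\ge1$. An overline will mean
that a function is evaluated at $u=\zeta(z)/\delta$. We continue the far solution
inward by
\begin{equation}
r''=-\overline{r_eh_e'^2},\qquad h'=\overline{h_e'},\qquad H_0=\overline{h_e^2},
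\end{equation}
with $r=r_e$ and $h=h_e$ for $z\ge1$. For $u\ge\frac12$, \eqref{ext} implies
\begin{equation}
\begin{gathered}
r''<0,\qquad h'<0,\qquad H_0>0,\\
0<u-r=O(\delta),\qquad 0<r'-1=O(\delta^2),\qquad \int_u^\infty H_0\,du=O(\delta).
\end{gathered}\label{bounds}
\end{equation}
We define $u_h$ by $r(u_h)=r_h=1-\epsilon$, and set
\begin{align}
\alpha&=\frac{S-\pi r_h^2}{4\pi}\,b(z),\qquad
\frac1\mu=1-c\,b(z)\Big(\frac{u_h}{u}\Big)^4,\label{almu}\\
P&=2(u-3M)+4\int_u^\infty\Big(H_0+\frac{Q^2}{\mu r^2}\Big)du
+m\,b(z)\Big(\frac{u_h}{u}\Big)^p,\label{Pdef}\\
f&=r^2\int_u^\infty\frac{P}{r^4}\,du .\label{fdef}
\end{align}
By \eqref{Pe}, these coincide with the far solution for $z\ge2$, so the ADM mass is
$M$. The choice of $\alpha$ makes \eqref{wald} equal to $S$. The constants $c$, $m$
and $p$ are now fixed in turn.

\paragraph{The potential.}
We need $\int_{u_h}^\infty du/(\mu r^2)=1$. This condition is linear in $c$ and reads
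$(1-c/5)/r_h+O(\delta)=1$. Hence $c=5\epsilon+O(\delta)$. For small $\delta$ we have
$0<c<\frac13$, so $\mu>0$.

\paragraph{The temperature.}
At a zero of $f$, \eqref{P} shows that $f'=\tau$ is equivalent to
$P(u_h)=-\tau r_h^2$. This gives
\begin{equation}
m=1-q^2+2\epsilon-\tau(1-\epsilon)^2+O(\delta).
\end{equation}
Since $0<\tau\le1-q^2$, we obtain
\begin{equation}
\epsilon\,(4-2q^2-\epsilon)+O(\delta)\le m\le2 .\label{mbound}
\end{equation}

\paragraph{The horizon.}
The Maxwell term in \eqref{Pdef} equals $4q^2(1/u-\epsilon r_h^4/u^5)+O(\delta)$. The
condition $f(u_h)=0$ is therefore $mJ(p)=y$, where
\begin{align}
J(p)&=3r_h^3\int_{u_h}^\infty b\,\Big(\frac{u_h}{u}\Big)^p\frac{du}{r^4},\\
y&=3(2M-r_h)-\frac{3q^2}{r_h}\Big(1-\frac\epsilon2\Big)+O(\delta)
=3\epsilon\Big[1-\frac{q^2}{2(1-\epsilon)}\Big]+O(\delta),
\end{align}
and $y$ does not depend on $p$. For $\delta\ll\epsilon$, \eqref{mbound} gives
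\begin{equation}
0<\frac ym\le\frac{3}{4-2\epsilon}+O(\delta/\epsilon)<\frac45 .
\end{equation}
The function $J$ has negative derivative and falls from $J(0)=1+O(\delta)$ to zero.
There is thus a unique solution $p>0$, and it is smooth in the parameters.

\paragraph{No further horizon.}
On $[u_h,3]$ we have $b=1$ and $H_0$ is constant. The function $1/(\mu r^2)$ is
decreasing there, because $r'/r\ge1/u$ and $3c<1$. So $P$ is convex on this interval.
Moreover $P(u_h)<0$, and $P>0$ for $u\ge3M$. It follows that $P$ changes sign exactly
once. Hence $f/r^2$ first increases from zero and then decreases to zero, and $f>0$
for all $u>u_h$.

All the functions are smooth across $u_h$, where $f$ has a simple zero. The
configuration therefore extends smoothly to a bifurcate horizon.

\subsection{Positivity of the kinetic terms}

We define $K$, $H$ and $V$ by \eqref{eqK}--\eqref{eqV}. Inserting \eqref{Pdef}, we find
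\begin{equation}
r^2K=-rr''+Y,\qquad
H=H_0-\frac m4\Big[b\,\Big(\frac{u_h}{u}\Big)^p\Big]'+Z\ \ge\ H_0+Z .
\end{equation}
Outside the shell $1\le z\le2$, the function $\alpha$ is constant and $Y=Z=0$. There
$K>0$ and $H>0$ by \eqref{bounds}.

In the shell we have $P=2u+O(1)$ and $P'=2+O(\delta)$. The second estimate is uniform
in $p$, because $p(u_h/u)^p\le p\,2^{-p}\le1$. Also $r=u(1+O(\delta^2))$ and
$r''=O(\delta^3)$. Equations \eqref{fdef}, \eqref{P} and \eqref{almu} then give
\begin{equation}
1-fr'^2=O(\delta),\quad f'=O(\delta^2),\quad f''=O(\delta^3),\quad
\alpha'=O(\delta),\quad\alpha''=O(\delta^2).\label{shell}
\end{equation}
Thus $Y$ and $Z$ are $O(\delta^3)$, while by \eqref{ext}
\begin{equation}
-rr''=\frac{4\delta^2}{z^4}\big(1+O(\delta)\big),\qquad
H_0=\frac{\delta^2}{z^4}\big(1+O(\delta)\big).\label{margin}
\end{equation}
For small $\delta$, both $K$ and $H$ are positive everywhere. For $z\ge2$ they take
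the free values $h'^2$ and $h^2$, and $V=0$.

\section{One action for all masses and charges}\label{sec:one}

\subsection{The couplings on field space}

We restore $r_+$ by scaling. Lengths scale as $r_+$, the coupling $\alpha$ as $r_+^2$,
and $K$ and $V$ as $r_+^{-2}$. The functions $f,h,H,\mu$ are unchanged. Choose a fixed
length $L$, for example $2M_0$, and put
\begin{equation}
\lambda=(r_+/L,\,q),\qquad e(\lambda)=\frac{(\lambda^1,\lambda^2,1)}{\sqrt{1+|\lambda|^2}},
\qquad X=h\,e(\lambda).
\end{equation}
We now use $(h,\lambda^1,\lambda^2)$ as coordinates on the space of $X$. Each black
hole is assigned the ray on which $\lambda$ equals its own parameters. Different
holes follow different rays, and all the rays end at $X=0$.

Since $h'<0$, every function of $(u,\lambda)$ found above is a smooth function of
$(h,\lambda)$. Let $\mathcal W$ be the open set swept out by the rays, each continued
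slightly past its horizon so that $K,H,\mu$ stay positive and $f$ has no new zero.
This defines $V,\mu,\alpha,H$ and $G_{hh}=K/h'^2$ as functions of the fields on
$\mathcal W$. On the matrices $n\otimes X$ with $X\in\mathcal W$ we take
\begin{equation}
G=G_{hh}\,dh^2+2B_i\,dh\,d\lambda^i+h^2\,de\cdot de+\Gamma\,d\lambda\cdot d\lambda
+H\,dn\cdot dn ,\label{G}
\end{equation}
with $B_i$ and $\Gamma$ still to be chosen.

On each black hole $\lambda'=0$, so $E_f=E_r=E_\sigma=0$ for any $B_i$ and $\Gamma$.
The identity \eqref{bianchi} gives $E_h=0$. Only the two equations for $\lambda^i$
remain. They do not involve $\Gamma$, and they read
\begin{equation}
(fr^2h'B_i)'+E_i=0 ,\label{lameq}
\end{equation}
where $E_i$ is the Euler--Lagrange expression for $\lambda^i$ at $B_i=0$. We solve them by
\begin{equation}
B_i=-\frac1{fr^2h'}\int_{u_h}^uE_i\,du .\label{B}
\end{equation}
This is smooth at the horizon, because $f$ has a simple zero there. For $z\ge2$ the
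theory is free and $E_i=0$. To retain property (i) we need $B_i=0$ in that region,
that is,
\begin{equation}
\int_{u_h}^\infty E_i\,du=0 .\label{obstruction}
\end{equation}

\subsection{The first law as the integrability condition}

We show that \eqref{obstruction} is the first law. Set $B_i=0$. The momenta that
follow from \eqref{ell} are
\begin{equation}
\begin{aligned}
\pi_f&=\tfrac12rr'+\alpha'(1-fr'^2),\qquad \pi_r=fr'+\tfrac12f'r-2\alpha'ff'r',\\
\pi_X&=-fr^2\,G(X',\cdot\,)+f'(1-fr'^2)\,d\alpha .
\end{aligned}
\end{equation}
The Lagrangian is multiplied by $k$ under $f\to k^2f$, $\sigma\to k\sigma$. Together
with $E_f=E_\sigma=0$, this gives $\ell=(2f\pi_f)'$ on every member of the family.

Let a dot denote the derivative along a curve in the family, at fixed $u$. The general
variation formula gives
\begin{equation}
\dot\ell=E_i\dot\lambda^i+(\pi_f\dot f+\pi_r\dot r+\pi_X\dot X)'-\frac{Q\dot Q}{\mu r^2}.
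\end{equation}
Comparing this with the derivative of $\ell=(2f\pi_f)'$, we find
\begin{equation}
E_i\dot\lambda^i=\mathcal H'+\frac{Q\dot Q}{\mu r^2},\qquad
\mathcal H=2f\dot\pi_f+\pi_f\dot f-\pi_r\dot r-\pi_X\dot X .
\end{equation}
At infinity $\dot r=O(u^{-3})$, $\dot X=O(u^{-2})$ and $\dot f=-2\dot M/u+O(u^{-2})$.
Only $\pi_f\dot f$ survives, and $\mathcal H\to-\dot M$. At the horizon $f=0$ and
$\dot f=-f'\dot u_h$, so
\begin{equation}
\mathcal H(u_h)=-f'\Big[\tfrac12r(\dot r+r'\dot u_h)+\dot\alpha+\alpha'\dot u_h\Big]
=-f'\Big[\tfrac12r_h\dot r_h+\dot\alpha_h\Big]=-T\dot S .
\end{equation}
With \eqref{TPhi} we conclude that
\begin{equation}
\dot\lambda^i\int_{u_h}^\infty E_i\,du=-\dot M+T\dot S+\Phi\dot Q .
\end{equation}
The right side vanishes by \eqref{thermo}, for every $\dot\lambda$. This proves
\eqref{obstruction}.

\subsection{Completing the kinetic metric}

Let $\|R\|^2$ be the sum of the squares of the Riemann components in the static
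orthonormal frame. Up to sign, the independent components are
\begin{equation}
\frac{f''}{2},\qquad \frac{f'r'}{2r},\qquad \frac{2fr''+f'r'}{2r},\qquad
\frac{1-fr'^2}{r^2},\label{riem}
\end{equation}
so $\|R\|^2$ is a smooth function on $\mathcal W$. We choose
\begin{equation}
\Gamma=\frac{|B|^2}{G_{hh}}+\frac{|\beta|^2\|R\|^2}{\delta^4},\qquad
\beta_i=\partial_i\alpha-\frac{B_i\,\partial_h\alpha}{G_{hh}} .
\end{equation}
The Schur complement of $G_{hh}$ in \eqref{G} then satisfies
\begin{equation}
C_{ij}=h^2\partial_ie\cdot\partial_je+\Gamma\delta_{ij}-\frac{B_iB_j}{G_{hh}}
\ \ge\ h^2\partial_ie\cdot\partial_je+\frac{|\beta|^2\|R\|^2}{\delta^4}\,\delta_{ij}\ >0 .
\label{schur}
\end{equation}
Hence \eqref{G} is positive definite. By \eqref{ext}, the region $h\le\delta/5$ lies in
$z>2$. There $B_i=\Gamma=0$, the metric \eqref{G} is the one induced from Euclidean
$\mathbb R^9$, and $V=\alpha=0$, $\mu=1$.

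It remains to extend the couplings away from the matrices $n\otimes X$ with
$X\in\mathcal W$. Since $e$ lies in an open hemisphere, these matrices form an embedded
$SO(3)$-invariant submanifold of $\mathbb R^9$. Extend $G,V,\mu,\alpha$ to an invariant
tubular neighbourhood $\mathcal O$, keeping $G$ and $\mu$ positive, and average over
$SO(3)$. Then take a convex combination with the free couplings, using a weight that
depends on $|\phi|$. The weight selects the free couplings for $|\phi|\le\delta/10$ and
the extended ones for $|\phi|\ge\delta/5$.

The result is smooth and positive on $\mathcal N=\mathcal O\cup\{|\phi|<\delta/10\}$.
It has the same values on the submanifold, and therefore the same reduced action. This
proves (i) and (ii).

\section{The initial value problem}\label{sec:ivp}

\subsection{Weak coupling}

We return to units with $r_+=1$. Up to sign, the nonzero components of $\Sigma$ in the
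static frame are
\begin{equation}
\tfrac12f'\alpha',\qquad f\alpha''+\tfrac12f'\alpha',\qquad fr'\alpha'/r .
\end{equation}
They vanish outside the shell $1\le z\le2$. In the shell they are $O(\delta^2)$ by
\eqref{shell}.

The gradient of $\alpha$ at $n\otimes X$ is invariant under rotations about $n$, so it
points along the $X$ directions. Its norm can therefore be computed from \eqref{G},
\begin{equation}
|d\alpha|_G^2=\frac{\alpha'^2}{K}+(C^{-1})^{ij}\beta_i\beta_j .
\end{equation}
By \eqref{schur}, the second term contributes at most $\delta^4$ to
$|d\alpha|_G^2\|R\|^2$. The first term is supported in the shell. There $K$ is bounded
below by a multiple of $\delta^4$, by \eqref{margin}, and $\|R\|=O(\delta^3)$, by
\eqref{shell} and \eqref{riem}. Its contribution is thus
$O(\delta^2\,\delta^{-4}\,\delta^6)=O(\delta^4)$. We conclude that
\begin{equation}
\Sigma_{ab}=O(\delta^2),\qquad W_{abcd}=O(\delta^2),
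\end{equation}
uniformly over the family. Taking $\delta$ small proves (iii).

\subsection{Strong hyperbolicity}

We use the following result of Kov\'acs and Reall \cite{KR}. Take one canonical scalar
coupled linearly to $\mathcal G$. Impose the modified harmonic gauge, with auxiliary
metrics $g^{ab}-a_{1,2}\,\nu^a\nu^b$, where $\nu$ is the unit normal to the slices and
$a_1\ne a_2$ are fixed positive constants. If $\Sigma$ and $W$ are small enough, the
equations are strongly hyperbolic. This means that the first-order form of the principal
symbol has a positive symmetrizer, smooth in the spatial covector and in the background
fields. The construction is algebraic at each point. Strong hyperbolicity implies local
well-posedness for equations that are linear in the second time derivatives
\cite[Appendix A]{KR}. We need the same statement for nine scalars and a Maxwell field.

In a $G$-orthonormal frame, put $v_I=\partial_I\alpha$. The gauge-fixed principal symbol
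of the metric and the scalars has the form
\begin{equation}
\begin{pmatrix}\mathcal P_{gg}(\Sigma)&\mathcal P_{g\phi}(R)\,v^{T}\\
v\,\mathcal P_{\phi g}(R)&\mathcal P_{\phi\phi}\,\mathbf 1\end{pmatrix}.
\end{equation}
The off-diagonal blocks are linear in the Riemann tensor, and $\mathcal P_{\phi\phi}$ is
the wave symbol. The scalar perturbations orthogonal to $v$ are therefore free waves.
The remaining block is the one-scalar symbol with $W=|v|R$. We must check only that a
symmetrizer can be chosen smoothly through $v=0$.

Let $\mathcal K(s)$ be the one-scalar symmetrizer for $W=sR$. Changing the sign of the
scalar perturbation maps the symbol at $s$ to the symbol at $-s$. Averaging over this
map, we may assume that the diagonal blocks of $\mathcal K$ are even in $s$ and the
off-diagonal blocks are odd. By Whitney's theorem on smooth even functions
\cite{Whitney}, they can be written as $\mathcal K_g(s^2)$, $\mathcal K_\phi(s^2)$ and
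$s\,k(s^2)$, with smooth $\mathcal K_g,\mathcal K_\phi,k$. Then
\begin{equation}
\begin{pmatrix}\mathcal K_g(|v|^2)&k(|v|^2)\otimes v^T\\[3pt]
k(|v|^2)^\dagger\otimes v&\ \mathcal K_\phi(0)\otimes\mathbf 1
+\dfrac{\mathcal K_\phi(|v|^2)-\mathcal K_\phi(0)}{|v|^2}\otimes vv^T\end{pmatrix}
\end{equation}
is smooth in $v$. On the coupled block it equals $\mathcal K(|v|)$. On the scalars
orthogonal to $v$ it equals $\mathcal K_\phi(0)$, which symmetrizes the free wave. It is
therefore a positive symmetrizer for the whole symbol.

For the Maxwell field we put $\chi=g^{ab}\partial_aA_b$ and solve
$\nabla_a(\mu F^{ab})+\mu\nabla^b\chi=0$. The principal part is a diagonal wave operator
on $A$, and the other equations contain only first derivatives of $A$. This adds a
decoupled, strongly hyperbolic block. The divergence of the Maxwell equation is
$\nabla_b(\mu\nabla^b\chi)=0$, so $\chi$ vanishes for data that satisfy the gauge
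condition and the Gauss law. The Bianchi identity then propagates the gravitational
gauge condition as in \cite{KR}. Finally, the antisymmetric structure of the
Gauss--Bonnet terms makes the equations linear in second time derivatives, as for one
scalar.

Now take the slice $t=0$, continued through the bifurcation sphere, with unit lapse and
zero shift. Its normal is the static observer, so (iii) gives the required smallness on
the whole slice. Smallness is an open condition. It holds for all data that solve the
constraints and are close to those of the black hole in a Sobolev norm of sufficiently
high order. This proves (iv) and completes the proof of the theorem.

\section{Conclusions}\label{sec:conc}

We have realized the information-theoretic entropy of \cite{KI,KII} exactly, for all
$0<M_{\rm irr}<M_0$ and all non-extremal charges, as the Wald entropy of the static black
holes of one action. The mass and the charge are integration constants, and the Hawking
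temperature goes to zero along the family as the entropy approaches $8\pi M_0^2\ln2$. The
theory has second-order equations, positive kinetic terms and a regular vacuum, and its
initial value problem is well posed near the black holes. The same holds for any entropy
that obeys \eqref{hyp}, such as the Kaniadakis entropy on a bounded range of masses.

The Gauss--Bonnet coupling is essential. By Section~\ref{sec:limits}, no action of the
form \eqref{action} with constant $\alpha$ and positive kinetic terms can give \eqref{KL}
in asymptotically flat space. On the other hand, the tensors \eqref{weak} that measure
the strength of this coupling can be as small as we wish. Neither inverse powers of the
curvature nor a cosmological constant is required. In particular, the relation
$\Lambda=1/(16M_0^2)$ of \cite{KII} belongs to the action chosen there, and does not
follow from the entropy alone.

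The result has limits. It does not cover rotation. Well-posedness is local in time and
does not imply linear stability, which we have not established. The couplings are
designed for the purpose and are not unique. We do not control the sign of $V$, and we
make no claim about the boundary of $\mathcal N$. Finally, by (i), the
Reissner--Nordstr\"om holes of all masses remain solutions with $\phi=0$. For $r_+<2M_0$
they have less entropy than our solutions with the same mass and charge, but they also
exist beyond that range. The Nernst law is thus a property of the family constructed
here, and not of every solution of the theory.

\appendix
\section{Existence of the far solution}\label{app}

Put $r=\rho(z)/\delta$ and $h=\delta\,\psi(z)$, and let a prime now denote $d/dz$. With
the stated asymptotics, \eqref{free} is equivalent to
\begin{align}
\rho-z+\delta^2\int_z^\infty(s-z)\,\rho\,\psi'^2\,ds&=0,\label{A1}\\
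f-1+\int_z^\infty\Big(2\delta M-2\delta^2Q^2\int_s^\infty\frac{ds'}{\rho^2}\Big)
\frac{ds}{\rho^2}&=0,\label{A2}\\
(f\rho^2\psi')'-2\psi&=0.\label{A3}
\end{align}
Let $C^k_a$ be the Banach space of functions on $z\ge\frac12$ with norm
$\sum_{j\le k}\sup z^{a+j}|F^{(j)}|$. Regard the left sides as functions of
$(\rho-z,\,f-1,\,\psi-z^{-2})$ and of $(\delta,M,Q)$. They define a smooth map from a
neighbourhood of zero in $C^2_3\times C^2_1\times C^2_3$ to
$C^2_3\times C^2_1\times C^0_3$.

At $\delta=0$ this map vanishes for $\rho=z$, $f=1$, $\psi=z^{-2}$. Its derivative there
is triangular, with diagonal entries $1$, $1$ and $\mathcal LF=(z^2F')'-2F$. The
homogeneous solutions $z$ and $z^{-2}$ of $\mathcal L$ are not in $C^2_3$, and
\begin{equation}
(\mathcal L^{-1}F)(z)=\frac13\int_z^\infty\Big(\frac{s}{z^2}-\frac{z}{s^2}\Big)F(s)\,ds
\end{equation}
is a bounded inverse from $C^0_3$ to $C^2_3$.

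The implicit function theorem gives a solution for all small $\delta$. It is smooth in
the parameters, and it exists uniformly for $(M,Q)$ in the compact set
$\frac12\le M\le1$, $|Q|\le1$. In the norms above, $f-1$ and $\psi-z^{-2}$ are
$O(\delta)$, and \eqref{A1} shows that $\rho-z$ is $O(\delta^2)$. These are the estimates
\eqref{ext}. Equation \eqref{A2} gives $f=1-2\delta M/z+O(z^{-2})$, and smoothness in $z$
follows from the differential equations.

\end{document}
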